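# When Can Classical Gravity Reproduce a Quantum Measurement Record?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical gravitational field can be sourced by the results of quantum measurements. Miki, Kaku, Liu, Ma and Chen showed that one way of filtering these results, Causal Conditional Schrödinger-Newton (CCSN) theory, approximately mimics quantum gravity, and that delayed measurements enlarge the discrepancy. Here we treat all causal filters at once, including nonlinear and randomized ones. For linear optomechanical experiments we give necessary and sufficient conditions for some filter to reproduce the statistics of quantum gravity. We apply them to (i) a single test mass and (ii) two interacting masses. In case (i), undelayed steady-state homodyne measurements of position are reproduced *exactly*, without auxiliary observers or added noise. Delayed measurements have a sharp critical delay. Below it the mimicry stays exact, and above it one variance test excludes every filter with exponentially small error. A stroboscopic measurement achieves this exclusion without a long delay line. In case (ii), self gravity lets a classical channel reproduce exactly the data of a steady-state entanglement test, even without thermal noise.

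## I. Introduction

An experiment supports the quantum nature of gravity only if classical gravity cannot explain its data. In Schrödinger-Newton (SN) theory, a quantum object moves in the potential of a classical matter distribution [1]. In CCSN, this distribution is centered on the conditional expectation of position given past measurement results [2,3]. The feedback erases most of the original SN signature, and it can make outgoing light appear entangled [3,4].

Miki *et al.* [5] placed CCSN in a framework where the classical position of each mass is a model-dependent function of the available records. They calculated how CCSN deviates from quantum gravity (QG), and proposed delayed and non-stationary measurements to enlarge the deviation. Other proposals use an asymmetric interferometer [6], transients [7], or pulses [8]. Each compares QG with a specified prescription for processing the records.

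More general results exist for gravity sourced by auxiliary observers, for time-local dynamics, and for local operations and classical communication (LOCC). These include noise thresholds [9–11], an LOCC simulation at large thermal noise [12], and fidelity bounds [13]. They do not determine what gravity can do with the experimentalist's own record. In particular, they leave open whether an experiment that excludes CCSN could be explained by a different filter.

We answer this question for linear experiments. Table I summarizes the consequences.

| Experiment | CCSN filter [3–6] | All causal filters (this paper) |
|---|---|---|
| General linear experiment | Computed case by case | Necessary and sufficient criterion |
| One mass, steady state, no delay | Small change of spectrum | Exact mimicry |
| Asymmetric interferometer | Nonzero cross spectrum | Exact mimicry |
| One mass, delay $\tau$ | Signature grows with $\tau$ | Exact mimicry below $\tau_*$, none above |
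| Two masses, steady state, no delay | Approximate apparent entanglement | Exact mimicry when self gravity dominates |

*Table I. Earlier results and those obtained here.*

Our mathematical tools are Arveson's distance formula [14] and Krein's extension theorem [15]. The steady-state problem is related to Sarason's interpolation problem [16]. All-pass feedback filters also occur in Gaussian feedback coding [17], and feedback is known to give in-loop light apparently nonclassical spectra [18].

Section II establishes the criteria. Section III applies them to one mass and Sec. IV to mutual gravity. Section V states our conclusions and their limits. Longer proofs are in the appendices.

## II. Classical Gravity with an Arbitrary Causal Filter: A General Framework

### A. Heisenberg equations and rules

We use the quadratic model of Ref. [5] and rescale each displacement $X_j$ to $x_j=\sqrt{2M_j/\hbar}\,X_j$. In QG,

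$$\ddot x+2\gamma\dot x+Kx=f_q+f_{\rm cl},\qquad y=Cx+n. \tag{1}$$

The matrix $K$ contains the traps and the Newtonian couplings. The record $y(t)$ is labeled by the time at which the light leaves the mass. We assume that $C$ has full row rank. For lossless homodyne detection with coherent light,

$$C={\rm diag}(\Lambda_j\sin\zeta_j),\quad f_{qj}=\Lambda_ja_{1j},\quad n_j=a_{1j}\cos\zeta_j+a_{2j}\sin\zeta_j. \tag{2}$$

Here $\Lambda_j$ is the optomechanical coupling of Ref. [5], $\zeta_j$ is the homodyne angle, and the quadratures $a_{1j},a_{2j}$ are white noises of unit intensity.

The force $f_{\rm cl}$ is classical, independent of the quantum noise, and known to gravity. As in Ref. [5], it includes the thermal force, whose intensity at temperature $T$ is $\Theta=8\gamma k_BT/\hbar$. Any force that leaves no record belongs in $f_q$.

Classical gravity adds $-g(x-Y)$ to the force in Eq. (1). Here $Y$ is the vector of classical positions, and

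$$g_{jj}=\omega_{\rm SN}^2,\qquad g_{jk}=-K_{jk}\quad(j\ne k). \tag{3}$$

We assume that $g$ is invertible. The matrix $K_0=K+g$ is diagonal, so the masses communicate only through $Y$.

Let $\chi$ and $\chi_0$ be the susceptibilities with stiffness $K$ and $K_0$. By linearity, the record in classical gravity is

$$y=y_0+u,\qquad y_0=C\chi_0f_q+n,\qquad u=C\chi_0(gY+f_{\rm cl}). \tag{4}$$

We call $y_0$ the *free record*. Auxiliary records, if present, decompose in the same way. The free records commute and do not depend on $Y$. Their statistics are those of classical Gaussian processes with the symmetrized correlations [18].

Gravity can subtract the effect of known forces from any record. Its information $\mathcal G_t$ at time $t$ therefore consists of the free records available by then, together with $f_{\rm cl}$ and any independent random variables.

A **rule** is any choice of $Y$ for which $u(t)$ is determined by $\mathcal G_t$ and $E\int|\dot u|^2dt$ is finite on bounded intervals. The last condition means that the induced motion has finite mean kinetic energy. It permits white-noise forces like those of Ref. [9]. Conversely, every such $u$ is produced by

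$$gY=\chi_0^{-1}C^+u-f_{\rm cl}, \tag{5}$$

where $C^+$ is a right inverse of $C$. A rule may depend on the apparatus, as the Wiener filter of CCSN does.

### B. The general criterion

Consider an experiment on $[0,\mathcal T]$ with zero-mean Gaussian noise and initial state. We allow time-dependent stiffness, colored or squeezed noise, arbitrary delays, and any specified auxiliary observers.

Write $y(f)=\int f^Ty\,dt$. We assume that ${\rm Var}_{\rm QG}\,y(f)$ is bounded above and below by positive multiples of $\|f\|^2$, and that ${\rm Var}\,y_0(f)$ is similarly bounded above. The criterion is

$${\rm Var}[y_0(f)\,|\,\mathcal G_t]\le{\rm Var}_{\rm QG}\,y(f)\quad\text{for all }t\text{ and all }f\text{ supported in }[0,t]. \tag{6}$$

**Theorem 1.** *(a) If Eq. (6) fails, there is an event whose QG probability exceeds its probability under every rule by a fixed positive amount. (b) If Eq. (6) holds, rules reproduce the QG distribution of any finite set of data $y(f_1),\dots,y(f_m)$ to arbitrary accuracy in total variation.*

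To prove (a), take $t$ and $f$ that violate Eq. (6). Under every rule, $u(f)$ is determined by $\mathcal G_t$. Thus $y(f)$ is conditionally Gaussian, with the variance on the left of Eq. (6). The probability of $|y(f)|\le1$ is greatest when the conditional mean vanishes, and even then it is below the QG value. Part (b) is proved in Appendix A.

### C. A test that is valid for all rules

Suppose that statistics $\xi_1,\dots,\xi_m$ are independent standard Gaussians in QG. Suppose that under every rule, $\xi_j$ is conditionally Gaussian with variance at least $r>1$, given information that includes $\xi_1,\dots,\xi_{j-1}$. Decide for QG when

$$\sum_j\xi_j^2<\frac{mr\ln r}{r-1}.$$

Then both error probabilities obey, uniformly over rules,

$$p\le\left(\frac{2\sqrt r}{1+r}\right)^{m/2}. \tag{7}$$

To see this, put $\lambda=(1-1/r)/4$ and $\mathcal L=\prod_jr^{1/4}e^{-\lambda\xi_j^2}$. The test decides for QG when $\mathcal L>1$. Under any rule, the conditional expectation of $e^{-\lambda\xi_j^2}$ is at most $(1+2\lambda r)^{-1/2}$, whatever the conditional mean. Iterating bounds $E\mathcal L$ by the right side of Eq. (7). In QG, $E\mathcal L^{-1}$ equals the same expression. Markov's inequality gives both bounds.

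### D. Exact mimicry in the steady state

The forces in Theorem 1(b) can grow without bound as the accuracy improves. In the steady state we can decide when a single rule is exact.

Let the noises be white, with $n$ of unit intensity. Assume $\gamma>0$ and $K,K_0\succ0$. Gravity receives $y$ with delay $\tau$, knows $f_{\rm cl}$, and has no other record.

Let $S$ and $S_0$ be the spectra of the QG and free records, assumed positive definite. With $s=-i\omega$, factor them as $S=WW^\dagger$ and $S_0=W_0W_0^\dagger$. The factors and their inverses are causal and stable, and tend to $1$ at infinity. The Kalman filter gives

$$W=1+CVC^T/s+O(s^{-2}),\qquad W_0=1+CV_0C^T/s+O(s^{-2}), \tag{8}$$

where $V$ and $V_0$ are the position covariances conditioned on the respective past records. The process $e=W_0^{-1}y_0$ is unit white noise.

Define $A_0=W^{-1}W_0$, and let $A_\tau$ be this causal filter restricted to $L^2[0,\tau]$.

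**Theorem 2.** *A rule whose record has exactly the QG distribution exists if and only if*

$$\|A_\tau\|\le1\qquad(\tau>0), \tag{9}$$

$$\Delta\equiv C(V-V_0)C^T\succeq0\qquad(\tau=0). \tag{10}$$

*If $\|A_\tau\|>1$, then $m$ consecutive windows of length $\tau$ give the error bound (7) for any $1<r<\|A_\tau\|^2$.*

Since $\|A_\tau\|$ is nondecreasing, there is a critical delay $\tau_*\in[0,\infty]$. Exact mimicry is possible for $0<\tau<\tau_*$ and impossible for $\tau>\tau_*$.

For $f$ supported in $[0,\tau]$, let $\mathcal E(f)$ be the QG variance of $y(f)$ conditioned on the record before time zero. Define $\mathcal E_0(f)$ likewise for the free record. With all operators restricted to the window, these variances are $\|W^\dagger f\|^2$ and $\|W_0^\dagger f\|^2$. Hence

$$\|A_\tau\|^2=\sup_f\frac{\mathcal E_0(f)}{\mathcal E(f)}. \tag{11}$$

We prove necessity here and sufficiency in Appendix B.

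*Positive delay.* Choose a unit function $h$ with $\|A_\tau^\dagger h\|^2\ge r$. Let $\xi_j$ be the projection of $W^{-1}y$ onto $h$ in the $j$th window. These are independent standard Gaussians in QG.

Under any rule, the values of $u$ throughout a window are determined by $e$ before the window and by variables independent of $e$. So are all earlier data. The values of $e$ inside the window add an independent Gaussian of variance $\|A_\tau^\dagger h\|^2$ to $\xi_j$. Section II C therefore applies.

*Zero delay.* Suppose that a rule is exact. Take $f=q\,1_{[t,t+\delta]}$ for a unit vector $q$. By Eq. (8), the best prediction of $y(f)$ from the past record has root-mean-square error

$$\delta^{1/2}+\tfrac12\delta^{3/2}q^TCVC^Tq+o(\delta^{3/2}).$$

Replacing $u$ by $u(t)$ throughout the window changes this error by $o(\delta^{3/2})$, by Cauchy–Schwarz and the kinetic-energy condition. What remains is the error of a prediction of $y_0(f)$ from $\mathcal G_t$. This is at least the same expression with $V_0$ in place of $V$. Thus $q^T\Delta q\ge0$.

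### E. An explicit rule for undelayed measurements

Compute $W$ and $V$ with $f_{\rm cl}=0$, and suppose that $\Delta\succ0$ in that case. Appendix B shows that

$$(1-A_0)(1+A_0)^{-1}=\frac{\Delta}{2s}+\frac{z_1}{s^2}+O(s^{-3}),\qquad z_1^T=-z_1.$$

Set $b=(\Delta/2)^{1/2}$, $J=b^{-1}z_1b^{-1}$ and $Z=b(s-J)^{-1}b$. Define

$$A=(1-Z)(1+Z)^{-1}=1-2b(s-J+b^2)^{-1}b. \tag{12}$$

Since $J$ is antisymmetric and $b\succ0$, this filter is stable and is unitary at real frequencies. By construction, $A-A_0=O(s^{-3})$. Now choose

$$Y=g^{-1}\chi_0^{-1}C^+W(A-A_0)e+\chi f_{\rm cl}. \tag{13}$$

Both terms are stable, strictly proper, finite-dimensional filters, so $Y$ has finite variance. Using $\chi=\chi_0+\chi_0g\chi$ in Eq. (4), we obtain

$$y=WAe+C\chi f_{\rm cl}. \tag{14}$$

Because $Ae$ is unit white noise, this has exactly the QG distribution. The rule adds no independent noise and does not depend on the temperature of the classical bath. It also gives the correct Newtonian response to every applied classical force.

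## III. A Single Object in Its Own Classical Gravity

Here $K=\omega_m^2$, $g=\omega_{\rm SN}^2$ and $K_0=\omega_Q^2=\omega_m^2+\omega_{\rm SN}^2$.

### A. Undelayed measurement

Set $f_{\rm cl}=0$ and write $f_q=\nu n+f_\perp$, where $f_\perp$ is independent of $n$ and has intensity $D>0$. This covers any homodyne angle with $C\ne0$, broadband squeezing, and unrecorded loss or thermal noise. With $\kappa=K+C\nu$,

$$S=\frac{|s^2+2\gamma s+\kappa|^2+C^2D}{|s^2+2\gamma s+K|^2}.$$

Factoring the numerator and using Eq. (8) gives

$$C^2V=\left[4\gamma^2+2\sqrt{\kappa^2+C^2D}-2\kappa\right]^{1/2}-2\gamma. \tag{15}$$

This decreases strictly with $\kappa$. Self gravity replaces $\kappa$ by $\kappa+\omega_{\rm SN}^2$, so $\Delta>0$. The rule (13), with

$$A=\frac{s-\Delta/2}{s+\Delta/2}, \tag{16}$$

therefore reproduces QG exactly, for every power, damping and temperature.

The interferometer of Ref. [6] uses identical squeezed inputs and the same homodyne angle at its two ports. Taking sums and differences separates it into two such single-mass problems. Applying Eq. (13) to each arm removes the cross spectrum predicted by CCSN, together with every other difference from QG. These experiments remain tests of CCSN, but no integration time lets them exclude the larger framework.

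### B. The critical delay

Consider lossless phase readout, $\zeta=\pi/2$. Let $\varepsilon=\Theta/\Lambda^2$ be the ratio of thermal to radiation-pressure noise. All operators in this subsection act on $L^2[0,\tau]$.

Put $h=\chi^\dagger f$, so that $f=\ddot h-2\gamma\dot h+\omega_m^2h$ and $h(\tau)=\dot h(\tau)=0$. Put also

$$h_0=\chi_0^\dagger f=(1-g\chi_0^\dagger)h.$$

Integrating Eq. (1) by parts gives

$$\begin{aligned}\mathcal E(f)&=\|f\|^2+\Lambda^4(1+\varepsilon)\|h\|^2+\Lambda^2\ell(h)^T\mathbf V\ell(h),\\ \mathcal E_0(f)&=\|f\|^2+\Lambda^4\|h_0\|^2+\Lambda^2\ell(h_0)^T\mathbf V_0\ell(h_0).\end{aligned} \tag{17}$$

Here $\ell(h)=(2\gamma h(0)-\dot h(0),\,h(0))^T$, and $\mathbf V,\mathbf V_0$ are the conditional covariances of $(x,\dot x)$. The shot-noise terms $\|f\|^2$ are equal. Define

$$\mu(\tau)=\|1-g\chi_0\|^2. \tag{18}$$

Smooth functions $h$ supported inside the window are dense and have $\ell(h)=0$. Consequently, **every rule can be excluded when $\mu(\tau)>1+\varepsilon$**, at any value of $\Lambda$. Holding such an $h$ fixed in Eq. (11) also gives, at fixed $\varepsilon$,

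$$\liminf_{\Lambda\to\infty}\|A_\tau\|^2\ge\frac{\mu(\tau)}{1+\varepsilon}. \tag{19}$$

Appendix C proves the converse for strong measurement. If $\varepsilon>0$ and $\mu(\tau)<1+\varepsilon$, an exact rule exists for all sufficiently large $\Lambda$.

For short delays, $\chi_0+\chi_0^\dagger$ has leading kernel $|t-t'|$. Differentiating its eigenvalue equation twice gives $\lambda\ddot h=2h$. The eigenfunctions that are odd about the midpoint have eigenvalues $-2\tau^2/[(2j+1)\pi]^2$. The remaining negative eigenvalues are $-\tau^2/(2z^2)$ with $z\tan z=-1$, and these are smaller in magnitude than $2\tau^2/\pi^2$. The extremal function is thus $\cos(\pi t/\tau)$, and

$$\mu(\tau)=1+\frac{2\omega_{\rm SN}^2\tau^2}{\pi^2}\left[1+O(\gamma\tau+\omega_Q^2\tau^2)\right]. \tag{20}$$

Taking first $\Lambda\to\infty$ at fixed $\varepsilon$, and then small $\varepsilon$, we find

$$\boxed{\tau_*\simeq\frac{\pi}{\omega_{\rm SN}}\sqrt{\frac\varepsilon2}=\frac{2\pi}{\Lambda\omega_{\rm SN}}\sqrt{\frac{\gamma k_BT}{\hbar}}.} \tag{21}$$

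For strong measurement and $\tau_*\ll\tau\ll1/\omega_Q$, Eqs. (7) and (19) give error probability $p$ after a time

$$\mathcal T\simeq\frac{4\pi^4\ln(1/p)}{\omega_{\rm SN}^4\tau^3}. \tag{22}$$

This has the same scaling as the delayed test of CCSN alone in Ref. [5]. Excluding all rules costs a constant factor.

As an example, take the room-temperature configuration in Fig. 8 of Ref. [5]. It has $\omega_m/2\pi=10$ mHz, $\omega_{\rm SN}/2\pi=57$ mHz, $Q_m=\omega_m/2\gamma=3\times10^6$ and $\Lambda/2\pi=350$ Hz. At $T=300$ K these give $\varepsilon=0.68$. (We use the stated $T$ and $Q_m$. They imply $k_BT/\hbar\omega_mQ_m=2.1\times10^8$, whereas the table in that paper lists $2\times10^6$.)

Appendix C verifies Eq. (9) for this configuration up to $\tau=2$ s. Its delays of $0.5$ s and $1$ s thus admit exact mimicry. At $\tau=1$ s, Eq. (20) shows that the threshold is crossed once $\Lambda/2\pi$ exceeds about $1.8$ kHz.

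If the thermal force leaves no record, it enters both lines of Eq. (17). The condition for exclusion then becomes $\mu>1$, and $\tau_*=0$.

### C. Stroboscopic measurement

A low-loss delay of one second is difficult to realize. The criterion can also be violated by a stroboscopic back-action-evading measurement [19]. Pulsed tests of SN theory were studied in Ref. [8]. What we add is a guarantee against all rules.

Apply coherent pulses at times $t_j=j\pi/\omega_m$ and read their phase. We treat the pulses as instantaneous, so no record of a pulse is available before it ends. We neglect damping at fixed $\Theta$.

The detected light gives $y_j=x(t_j)+\sigma a_{2j}$ and kicks the velocity by $a_{1j}/\sigma$. Here $a_{1j},a_{2j}$ are independent standard Gaussians. Lost light acts as a second, independent probe, whose records we grant to gravity.

In QG, the initial motion and all kicks cancel from $y_{2j}+y_{2j-1}$. These sums are independent, with variance $2\sigma^2+\pi\Theta/(2\omega_m^3)$.

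In classical gravity, the kick from the first detected pulse displaces the second reading by

$$\frac{a_{1,2j-1}}{\sigma\omega_Q}\sin\frac{\pi\omega_Q}{\omega_m}.$$

This displacement and $a_{2,2j}$ are independent of everything gravity knows before the second pulse. Equation (7) therefore applies with

$$r=\frac{\sigma_X^2+d_X^2\sin^2(\pi\omega_Q/\omega_m)}{2\sigma_X^2+\pi k_BT/(MQ_m\omega_m^2)},\qquad d_X=\frac{\hbar}{2M\omega_Q\sigma_X}, \tag{23}$$

whenever $r>1$. Here $\sigma_X=\sigma\sqrt{\hbar/2M}$ is the physical imprecision.

Take $M=1$ g, $T=0.3$ K, $Q_m=3\times10^7$, $\omega_m/2\pi=51$ mHz and $\sigma_X=5.5\times10^{-19}$ m. With the above $\omega_{\rm SN}$, these give $\omega_Q/\omega_m=3/2$ and $r\approx9.4$. Then 53 pairs, lasting about $10^3$ s, give $p<10^{-6}$.

The spread $d_X\approx2\times10^{-13}$ m is well below the nuclear localization length, $2.5\times10^{-12}$ m for this $\omega_{\rm SN}$. The quadratic model therefore remains valid at moderate loss. This estimate omits technical noise.

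## IV. Mutual Gravity Between Two Objects

### A. Exact apparent entanglement

Consider two masses with coupling $K_{12}=\omega_g^2$, each measured without delay, as in Ref. [20]. We retain self gravity, which was omitted from the two-mass analysis of Ref. [5]. By Sec. II E, it suffices to prove $V\succ V_0$ at $f_{\rm cl}=0$.

For identical devices and equal homodyne angles, the common and differential modes decouple, with $g_\pm=\omega_{\rm SN}^2\mp\omega_g^2$. Equation (15) then gives exact mimicry whenever $\omega_{\rm SN}>\omega_g$.

For unequal devices or angles, Eq. (15) gives $V\succ V_0$ at $\omega_g=0$. The stabilizing solution of the Riccati equation is continuous in its coefficients. Any finite list of settings can therefore be mimicked exactly when $\omega_g$ is small enough.

This argument also covers the setting $(\zeta_A,\zeta_B)=(0,\pi/2)$ of Ref. [5]. The amplitude readout is a record of a force, which we include in $f_{\rm cl}$, and $C$ then has one row.

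For lossless readout the required smallness can be made explicit. Let $0<\zeta_j\le\bar\zeta$, with $\pi/2\le\bar\zeta<\pi$. Let $\omega_{\min}^2$ be the least eigenvalue of $K$, and put $\lambda_0=\omega_{\min}^2\sin\bar\zeta$. Appendix D proves that $V\succ V_0$ at $\gamma=0$, for all optical powers, provided

$$\omega_g^2<\min\left\{\lambda_0,\ \frac{\omega_{\rm SN}^2\cos^2(\bar\zeta/2)}{1+\sqrt{1+\omega_{\rm SN}^2/\lambda_0}}\right\}. \tag{24}$$

For each setting, the conclusion persists at sufficiently small positive damping.

For $(\omega_m,\omega_{\rm SN},\omega_g)/2\pi=(10,57,0.2)$ mHz, Eq. (24) holds with $\bar\zeta=177^\circ$. Its two sides are then $1.6\times10^{-6}$ and $3.4\times10^{-6}\ {\rm s}^{-2}$.

In particular, consider tomography with the angles $45^\circ$, $90^\circ$ and $135^\circ$ at each detector. All nine data sets have exactly their QG distributions. So does every entanglement measure estimated from them, at any temperature of the classical bath. Yet the masses interact only through local measurement and classical feedback, and they never become entangled.

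### B. The role of self gravity

If we set $\omega_{\rm SN}=0$, the common mode has $g_+=-\omega_g^2$. Without thermal noise, Eq. (15) then gives $V<V_0$, and Theorem 2 forbids exact mimicry.

Thermal noise can restore it. For identical devices with phase readout, use $D=\Lambda^2+\Theta$ for $V$ and $D=\Lambda^2$ for $V_0$. The differential mode always satisfies Eq. (10). The common mode satisfies it if and only if

$$\Theta\ge\frac{2\omega_g^2\Lambda^2}{K_0+\sqrt{K_0^2+\Lambda^4}},\qquad K_0=\omega_m^2-\omega_g^2. \tag{25}$$

Thus $\Theta\ge2\omega_g^2$ suffices at every power. Self gravity with $\omega_{\rm SN}>\omega_g$ removes this temperature requirement altogether.

## V. Conclusions

In a linear experiment, classical gravity can imitate QG to arbitrary accuracy precisely when the fluctuations it learns about too late are no larger than those QG predicts. In the steady state, Theorem 2 decides when the imitation can be exact. This turns the approximate mimicry found for CCSN into an equality of distributions for a suitable filter. It also yields a critical delay, and tests whose error bounds hold for all filters.

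Three limits should be kept in mind. First, our results concern the quadratic model with a specified matrix $g$. Second, the constructed rules show what an experiment cannot exclude, and we do not propose them as fundamental theories. Third, the exclusions assume a specified flow of information. Auxiliary observers, or lost light that is recorded promptly, enlarge $\mathcal G_t$ and can defeat the tests of Sec. III. Theorem 1 covers such channels when they are known. Excluding unknown ones requires complementary tests such as those of Refs. [10,11,13].

## Appendix A: Sufficiency of the general criterion

Arveson's distance formula [14] concerns a chain of closed subspaces with projections $P$. It states that the distance from a bounded operator $F$ to the operators leaving every subspace invariant equals $\sup_P\|(1-P)FP\|$. The distance is attained.

Let $\mathcal D$ be the space of test functions, with squared norm ${\rm Var}_{\rm QG}\,y(f)$. Let $\mathcal D_t$ contain those supported in $[0,t]$. Let $\mathcal H$ be the Gaussian Hilbert space of all free records, and let $\mathcal H_t$ be the span of those available at time $t$, with projection $P_t$.

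Regard $y_0$ as an operator from $\mathcal D$ to $\mathcal H$. Equation (6) says that

$$\|(1-P_t)y_0|_{\mathcal D_t}\|\le1.$$

Apply the formula to the chain $\mathcal D_t\oplus\mathcal H_t$ and the operator $(f,\xi)\mapsto(0,y_0(f))$. The lower-left block of a best approximant supplies a bounded $U$ with

$$U\mathcal D_t\subset\mathcal H_t,\qquad\|y_0+U\|\le1.$$

We can therefore choose an independent Gaussian field $v$ with

$${\rm Var}\,v(f)={\rm Var}_{\rm QG}\,y(f)-{\rm Var}[y_0(f)+Uf].$$

The field $y_0+U+v$ has the QG distribution.

Take a smooth probability density $\varphi_\delta$ supported in $(0,\delta)$, and set

$$u_\delta(t)=(U+v)\big[\varphi_\delta(t-\cdot)\,1_{[0,\mathcal T]}\big].$$

This process is determined by $\mathcal G_t$, starts from rest, and is smooth in mean square. It defines a rule through Eq. (5). As $\delta\to0$, $u_\delta(f)\to Uf+v(f)$ in mean square.

The covariance of any finite linearly independent set of data thus converges to its nonsingular QG value. For Gaussian vectors this implies convergence in total variation. Linearly dependent data are functions of such a set. ∎

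## Appendix B: Exact steady-state rules

**The kernel.** Let $z(t)$ be the causal impulse response of $Z_0=(1-A_0)(1+A_0)^{-1}$. We need it only on a finite interval, so $Z_0$ need not be stable. Define $k(t)=z(t)$ for $t\ge0$ and $k(t)=z(-t)^T$ for $t<0$.

Since $\chi-\chi_0=\chi g\chi_0=O(s^{-4})$, and the thermal part of $S$ is also $O(s^{-4})$, we have $S-S_0=O(s^{-4})$. The identity

$$Z_0+Z_0^\dagger=2(1+A_0)^{-1}(1-A_0A_0^\dagger)(1+A_0^\dagger)^{-1} \tag{B1}$$

then gives $Z_0(s)+Z_0(-s)^T=O(s^{-4})$.

The coefficient of $s^{-j-1}$ in this sum is the jump of $k^{(j)}$ at zero. Thus $k$ is twice continuously differentiable and $z_1=k'(0)$ is antisymmetric. Equation (8) gives $k(0)=\Delta/2$.

Identity (B1) also holds for the operators restricted to $[0,\tau]$. Condition (9) therefore says that $k(t-t')$ is a positive semidefinite kernel on that interval.

**Extension.** We use the matrix form of Krein's theorem [15]: a continuous function on $[-\tau,\tau]$ with this property extends to a continuous positive-definite function $\tilde k$ on the real line. Taking its real part makes the extension real. For $\tau=0$, condition (10) lets us simply take $\tilde k\equiv\Delta/2$.

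Realizing $\tilde k$ as the covariance of a stationary process gives

$$\tilde k(t)=b^Te^{tJ}b.$$

Here $J$ is skew-adjoint on a real Hilbert space, and $b$ maps the finite-dimensional record space into it. Smoothness at zero gives $\|(e^{tJ}-1)bq\|=O(t)$ for every vector $q$. Hence $b$ maps into the domain of $J$, and the spectral measure of $\tilde k$ has finite second moment.

**The filter.** Put $Z=b^T(s-J)^{-1}b$ and $L=J-bb^T$, and define

$$A=(1-Z)(1+Z)^{-1}=1-2b^T(s-L)^{-1}b.$$

The impulse response of $A-1$ is $a(t)=-2b^Te^{tL}b$. From

$$\frac{d}{dt}\|e^{tL}\phi\|^2=-2\|b^Te^{tL}\phi\|^2$$

we obtain $\int_0^\infty\|b^Te^{tL}\phi\|^2dt\le\|\phi\|^2/2$, which extends to all $\phi$ by density. Taking $\phi=bq$ and $\phi=Lbq$ shows that $a$ and $\dot a$ are square integrable.

Let $a_0$ be the impulse response of $A_0-1$, which is smooth and decays exponentially. On $[0,\tau]$, both $a$ and $a_0$ solve the Volterra equation $a+z*a=-2z$, so they agree there. Thus

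$$u_1=W(A-A_0)e$$

depends only on $e$ up to time $t-\tau$, and both $u_1$ and $\dot u_1$ have finite variance.

**The remaining noise.** For ${\rm Re}\,s>0$ we have $Z+Z^\dagger\succeq0$ and $\|(1+Z)^{-1}\|\le1$. Therefore

$$1-AA^\dagger=2(1+Z)^{-1}(Z+Z^\dagger)(1+Z^\dagger)^{-1}\succeq0,$$

and its trace is at most $2\,{\rm tr}(Z+Z^\dagger)$.

The latter is a multiple of the Poisson integral of the traced spectral measure. By Fatou's theorem, its boundary values are almost everywhere proportional to the absolutely continuous density of that measure. Consequently,

$$\int(1+\omega^2)\,{\rm tr}(1-AA^\dagger)\,d\omega<\infty.$$

An independent stationary Gaussian process $v$ with spectrum $W(1-AA^\dagger)W^\dagger$ thus has a derivative of finite variance. So $u=u_1+v$ is a rule. Its record $y=WAe+v$ is Gaussian with spectrum $WW^\dagger=S$. ∎

## Appendix C: Delayed measurement at finite power

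Suppose that $\mathbf V\succeq(1+\eta)\mathbf V_0$ for some $\eta>0$. Let $\phi=(\phi_1,\phi_2)^T$ contain the homogeneous solutions with stiffness $K_0$ and unit initial position or velocity. Decay of the oscillator's energy gives $|\phi_1|\le1$ and $|\phi_2|\le t$. Moreover,

$$\ell(h_0)=\ell(h)-g\int_0^\tau\phi h\,dt.$$

Apply $|p+q|^2\le(1+\eta)|p|^2+(1+\eta^{-1})|q|^2$ in the metric $\mathbf V_0$, followed by Cauchy–Schwarz. Equation (17) then gives $\mathcal E_0\le\mathcal E$ whenever

$$\mu(\tau)+2(1+\eta^{-1})\frac{g^2}{\Lambda^2}\left(\tau\mathbf V_{0,11}+\frac{\tau^3}{3}\mathbf V_{0,22}\right)\le1+\varepsilon. \tag{C1}$$

For large $\Lambda$, the Riccati equations reduce to

$$2\mathbf V_{12}=\Lambda^2\mathbf V_{11}^2,\qquad \mathbf V_{22}=\Lambda^2\mathbf V_{11}\mathbf V_{12},\qquad \mathbf V_{12}^2=1+\varepsilon.$$

With $\rho=(1+\varepsilon)^{1/4}$, their solution is

$$\mathbf V=\begin{pmatrix}\sqrt2\rho/\Lambda&\rho^2\\ \rho^2&\sqrt2\rho^3\Lambda\end{pmatrix}.$$

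The matrix $\mathbf V_0$ has $\rho=1$. The relative corrections to both are $O(\gamma/\Lambda+\omega_Q^2/\Lambda^2)$.

For $\varepsilon>0$, the difference has positive diagonal entries and determinant $(\rho-1)^2(\rho^2+1)>0$. We can therefore choose $\eta$ independently of large $\Lambda$. The second term of Eq. (C1) is then $O(1/\Lambda)$, which proves the converse used in Sec. III B.

For the room-temperature example, $\rho=1.138$ and $\eta=0.05$ is admissible. Since $\|\chi_0\|\le\tau^2/2$, we have $\mu\le(1+g\tau^2/2)^2<1.58$ for $\tau\le2$ s. The second term of Eq. (C1) is below $0.002$, while the right side is $1.68$.

## Appendix D: Conditional covariance for unequal readouts

**The Riccati solution.** Set $\gamma=0$ and $f_{\rm cl}=0$, and use Eq. (2). Define

$$K'=K+{\rm diag}(\Lambda_j^2\sin\zeta_j\cos\zeta_j).$$

The position, mixed and velocity blocks $V,U,P$ of the conditional covariance obey

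$$U+U^T=VC^2V,\qquad P-VK'=VC^2U,\qquad C^2-K'U-U^TK'=U^TC^2U.$$

Let $B=B_r-iB_i$ be the principal square root of $H=K'-iC^2$, with $B_r,B_i$ real and symmetric. Then

$$K'=B_r^2-B_i^2,\qquad C^2=B_rB_i+B_iB_r.$$

A matrix with nonnegative Hermitian part has a square root with numerical range in $|\arg z|\le\pi/4$ [21]. Applied to $iH$, this gives $B_r\succeq0$. The identity for $C^2\succ0$ then forces $B_r\succ0$.

Substitution shows that the unique positive solution is

$$V=B_r^{-1},\qquad U=B_r^{-1}B_i,\qquad P=B_r+B_iB_r^{-1}B_i.$$

Likewise, $V_0=({\rm Re}\,B_0)^{-1}$ with $B_0=\sqrt{H+g}$. It remains to show that ${\rm Re}\,B_0\succ{\rm Re}\,B$.

**Mutual gravity.** Split $H=H_d+O$ into diagonal and off-diagonal parts, so that $\|O\|=\omega_g^2$ and $H+g=H_d+\omega_{\rm SN}^2$. Write $\sqrt{H_d}={\rm diag}\,\beta_j$ and $B_0={\rm diag}\,\beta_j'$. Both $\beta_j$ and $\beta'_j$ have arguments in $[-\bar\zeta/2,0]$. Put $c=\cos(\bar\zeta/2)$.

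Since $H=K+{\rm diag}(\Lambda_j^2\sin\zeta_j\,e^{-i\zeta_j})$, the numerical range of $H+t$ for $t\ge0$ lies in the sector $-\bar\zeta\le\arg z\le0$ translated by $\omega_{\min}^2$. This set is at distance $\lambda_0$ from zero. Therefore $R=(H+t)^{-1}$ has norm at most $1/\lambda_0$, and $|\beta_j|^2\ge\lambda_0$.

With $R_d=(H_d+t)^{-1}$, the integral formula for the square root gives

$$B-\sqrt{H_d}=\frac1\pi\int_0^\infty\sqrt t\,R_d(O-ORO)R_d\,dt.$$

By Eq. (24), $\|O-ORO\|\le2\omega_g^2$. We also have

$$\frac1\pi\int_0^\infty\frac{\sqrt t\,dt}{|t+\beta_j^2|^2}=\frac{1}{2\,{\rm Re}\,\beta_j}.$$

Thus every real vector $q$ satisfies

$$\left|q^T(B-\sqrt{H_d})q\right|\le\frac{\omega_g^2}{c}\sum_j\frac{q_j^2}{|\beta_j|}. \tag{D1}$$

**Self gravity.** On the other hand,

$${\rm Re}(\beta_j'-\beta_j)={\rm Re}\frac{\omega_{\rm SN}^2}{\beta_j'+\beta_j}\ge\frac{\omega_{\rm SN}^2c}{|\beta_j|\left(1+\sqrt{1+\omega_{\rm SN}^2/\lambda_0}\right)}. \tag{D2}$$

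Under Eq. (24), the contribution (D2) exceeds the bound (D1). Hence ${\rm Re}\,B_0\succ{\rm Re}\,B$, and inversion gives $V\succ V_0$. ∎
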